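\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wa}{\mathsf{W_a}}
\newcommand{\Wv}{\mathsf{W_v}}
\newcommand{\inte}{\mathsf{int}}
\newcommand{\eps}{\varepsilon}

\title{Thick Partitions of a Rectilinear Polygon with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to cut a rectilinear polygon with $n$ vertices into rectangles so that the shortest side of any rectangle is as long as possible. O'Rourke and Tewari conjectured that this \emph{thick partition} problem is NP-hard for polygons with holes. We prove the conjecture in all three standard models of cuts, and we show that the models differ sharply in approximability.
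With unrestricted cuts, we give an $O(n\log^2 n)$-time $3$-approximation algorithm, and we show that every constant ratio below $2$ is NP-hard to achieve.
When each cut must touch the boundary, ratio $n+1$ can be achieved in polynomial time, while ratio $n^{1-\gamma}$ is NP-hard for every $\gamma>0$.
When each cut must touch a vertex, even ratio $2^{n^c}$ is NP-hard for every constant $c$.
\end{abstract}

\section{Introduction}
Many geometric algorithms begin by dividing a region into simple pieces. For a rectilinear polygon the natural pieces are rectangles, and such partitions have long been studied in connection with VLSI design~\cite{lingas}. In mask writing the main concern is the shape of the pieces. Very narrow rectangles, called slivers, cause exposure errors, and heuristics and integer programs have been developed to avoid them~\cite{kahng}.

This paper is about the optimization problem behind that application. The \emph{width} of a partition into rectangles is the shortest side length that occurs in it, and the \emph{thick partition} problem asks for a partition of largest width. The problem has three standard versions, according to the segments (\emph{cuts}) that may be drawn. The cuts may be unrestricted, each may be required to touch the boundary (\emph{anchored cuts}), or each may be required to touch a vertex (\emph{vertex cuts}).

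\subsection{Previous works}
The problem is due to O'Rourke and Tewari~\cite{orourke}. For polygons without holes, they described dynamic programs with running times $O(n^5)$ for vertex cuts, $O(n^{10})$ for anchored cuts, and $O(n^{42})$ for unrestricted cuts. They conjectured that holes make the problem NP-hard.

Kim, Lee, and Ahn~\cite{kim} lowered the first two bounds to $O(n^3\log^2 n)$ and $O(n^6\log^2 n)$. For polygons with holes and vertex cuts, they proved NP-completeness of a problem with two requirements: the width must be at least $\delta$, and the number of rectangles must be at most $k$. Their reduction needs the bound $k$ to transmit truth values. Whether the width requirement alone is NP-hard is their open problem~B.

Hardness is known for other measures of quality, such as the total length of the cuts~\cite{lingas}, the fatness of pieces cut off by diagonals~\cite{buchin}, and the number of pieces of bounded size~\cite{abrahamsen}. We know of no earlier approximation guarantee for thick partitions.

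\subsection{Our results}
We prove the conjecture of O'Rourke and Tewari in all three models, which also answers problem~B of~\cite{kim}. The problem is NP-hard already for a square with congruent square holes. We complement this with approximation algorithms. In the following table, $\gamma>0$ and $c\ge1$ are arbitrary constants.

\begin{center}
\begin{tabular}{lll}
\hline
cuts & ratio achieved & ratio that is NP-hard\\
\hline
unrestricted & $3$, in $O(n\log^2 n)$ time (Theorem~\ref{thm:three}) & $2-\gamma$ (Theorem~\ref{thm:hard})\\
anchored & $n+1$ (Theorem~\ref{thm:anchalg}) & $n^{1-\gamma}$ (Theorem~\ref{thm:anchhard})\\
vertex & -- & $2^{n^c}$ (Theorem~\ref{thm:hard})\\
\hline
\end{tabular}
\end{center}

Thus, unless $\mathrm{P}=\mathrm{NP}$, only the unrestricted model has a constant-factor approximation, and the exponent for anchored cuts is optimal. We do not close the gap between $2$ and $3$. Even without holes, the only earlier bound that we know for unrestricted cuts is the $O(n^{42})$ time of the exact algorithm.

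\myparagraph{Sketches of our proofs.}
Every reflex vertex must extend one of its two edges. The algorithms choose these extensions by solving a 2-SAT formula, which keeps parallel segments far apart near the vertices and ignores how the cuts end. Relaxing a geometric size-maximization problem to 2-SAT is an idea that Formann and Wagner~\cite{formann} used for map labeling. Our main step is to show that every solution of the formula can be completed to a partition, with a loss of a factor of $3$ in width.

The reduction places tiny square holes at points of the integer lattice. The cuts around such a hole form one of two windmill patterns, as observed by Kim, Lee, and Ahn~\cite{kim}. We show that width alone forces neighboring windmills to agree, and that four windmills around an empty lattice point express a disjunction. No count of rectangles is needed.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:hard} the hardness proofs. Section~\ref{sec:concl} lists open problems.

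\section{Preliminaries}\label{sec:prelim}
The input $P$ is a closed connected region bounded by pairwise disjoint simple axis-aligned polygonal curves, with $n$ vertices in total. Its coordinates are integers written in binary; we use rational coordinates in constructions and scale at the end. We write $\inte(P)$ and $\partial P$ for the interior and the boundary. Arithmetic operations, including the floor function, take unit time.

\myparagraph{Partitions and cuts.}
A \emph{partition} of $P$ is a finite set of interior-disjoint axis-aligned rectangles with union $P$. A \emph{cut} is a maximal open segment in $\inte(P)$ that is covered by the boundaries of the rectangles. It is an \emph{anchored cut} if it has an endpoint on $\partial P$, and a \emph{vertex cut} if it has an endpoint at a reflex vertex. Let $\W(P)$, $\Wa(P)$, and $\Wv(P)$ be the suprema of the width over all partitions, over partitions with anchored cuts only, and over partitions with vertex cuts only. Then $\Wv(P)\le\Wa(P)\le\W(P)$. A $\rho$-approximation is a partition, valid in the given model, whose width is at least $1/\rho$ times the supremum.

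With this definition two cuts may cross. In~\cite{kim} the cuts must be disjoint, so one of two crossing cuts counts as two, and each part must meet the incidence condition. Our hardness results hold under both conventions: the upper bounds on width allow crossings, and the partitions we construct consist of disjoint segments that each start at a reflex vertex. Theorem~\ref{thm:anchalg} does use crossings.

\myparagraph{Facing segments.}
Two parallel segments \emph{face each other at distance $d>0$} if some nondegenerate rectangle contained in $P$ has two opposite sides at distance $d$, one on each segment. The next lemma is used throughout.

\begin{lemma}\label{lem:base}
Let $S$ be a finite set of axis-aligned segments in $P$.
\begin{enumerate}
\item[(a)] Suppose that at every reflex vertex some segment of $S$ extends an incident edge, and that every endpoint of a segment of $S$ lies on $\partial P$ or in the relative interior of a segment of $S$. Then $S$ divides $P$ into rectangles.
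\item[(b)] If $S$ divides $P$ into rectangles, the width of this partition is the least distance at which two segments, each an edge of $P$ or a member of $S$, face each other.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), no face has an angle larger than $180^\circ$, so every face is a rectangle. For (b), two opposite sides of a rectangle are covered by finitely many segments, and two of these face each other across the rectangle. Conversely, let two segments face each other at distance $d$. A generic perpendicular segment joining them is a union of full cross-sections of rectangles, so some rectangle has a side of length at most $d$.
\end{proof}

\section{Approximation algorithms}\label{sec:alg}
We first compute an upper bound $\delta^*$ on $\W(P)$, together with a choice of direction at every reflex vertex. We then complete this choice to a partition in two different ways.

\subsection{Choosing a direction at every reflex vertex}
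Let $\delta>0$. Extend an edge beyond a reflex vertex $v$ until the extension has length $\delta$ or meets $\partial P$ again, whichever happens first. The resulting closed segment is a \emph{$\delta$-stub} with \emph{base} $v$. It is a \emph{chord} if its other end is on $\partial P$, and it is \emph{dangling} otherwise.

A \emph{$\delta$-selection} chooses one of the two $\delta$-stubs at every reflex vertex. The edges of $P$ and the chosen stubs are its \emph{walls}. Two parallel segments \emph{conflict} if they face each other at distance less than $\delta$. A selection is \emph{valid} if no two of its walls conflict.

The polygon is \emph{$\delta$-sparse} if no five vertices lie in an axis-aligned square of side less than $\delta$. We call $\delta$ \emph{admissible} if $P$ is $\delta$-sparse and has a valid $\delta$-selection.

\begin{lemma}\label{lem:necessary}
If $P$ has a partition of width at least $\delta$, then $\delta$ is admissible.
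\end{lemma}
\begin{proof}
At a reflex vertex $v$, the rectangles split the angle of $270^\circ$ into angles of $90^\circ$ and $180^\circ$. So some rectangle has a corner at $v$ and a side that extends an edge beyond $v$. This side has length at least $\delta$ and therefore contains a $\delta$-stub, which we choose. All walls lie on boundaries of rectangles, so the selection is valid by Lemma~\ref{lem:base}(b).

Every vertex is a corner of a rectangle. Among five vertices, two are corners of the same kind, say lower-left corners, of two different rectangles. These rectangles do not overlap, so the two vertices differ by at least $\delta$ in some coordinate.
\end{proof}

\begin{lemma}\label{lem:compute}
There is a largest admissible value $\delta^*$. We can find it, with a valid $\delta^*$-selection, in $O(n\log^2 n)$ time.
\end{lemma}
\begin{proof}
We first test a given $\delta$ in $O(n\log n)$ time. To test sparsity, sort the vertices into half-open grid cells of side $\delta$. If a cell holds five vertices, reject. Otherwise only $O(1)$ vertices need to be examined for each nonempty cell and its neighbors.

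Suppose that $P$ is $\delta$-sparse. Compute all stubs by plane sweep. Then sweep a horizontal line upward, and keep the vertical edges and all vertical stubs that it meets in a sorted list. At a generic height, two listed segments witness a conflict exactly when the interval between them lies in $P$ and has positive length less than $\delta$. Only stubs lie between them, and by sparsity there are $O(1)$ of these, since their bases are within distance $\delta$ of the interval. A pair can start to witness a conflict only when one of its members is inserted or an edge between them is deleted. Hence, after the updates at each height, it suffices to inspect $O(1)$ list positions around each update. This finds all conflicts between vertical segments, and there are $O(n)$ of them. Horizontal segments are handled in the same way.

If two edges conflict, reject. Otherwise take one Boolean variable for each reflex vertex. Every conflict forbids one choice or one pair of choices, so the valid selections are the solutions of a 2-SAT formula of size $O(n)$. It is solved in linear time~\cite{apt}.

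It remains to search for $\delta^*$. Let $D$ consist of the positive differences between two $x$-coordinates or two $y$-coordinates of vertices, and the halves of these differences. Five given vertices violate sparsity exactly when $\delta$ exceeds a certain member of $D$. The same is true of a conflict between two given edges or stubs, if it ever occurs. Indeed, their distance must be less than $\delta$, and they must overlap within a band between consecutive vertex coordinates in which their full extensions face each other. Reaching the band compares $\delta$ with a difference, and the overlap of two oppositely directed stubs compares $2\delta$ with a difference.

Small values are admissible, and large values are not, because some two edges face each other. So the admissible values form an interval $(0,\delta^*]$ with $\delta^*\in D$. The element of a given rank in a set of pairwise sums of $O(n)$ numbers can be found in $O(n\log n)$ time~\cite{fj}. Binary search in each of the four parts of $D$ thus finds $\delta^*$ with $O(\log n)$ tests.
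\end{proof}

By Lemma~\ref{lem:necessary}, $\delta^*\ge\W(P)$. We fix a valid $\delta^*$-selection for the rest of this section.

\subsection{Unrestricted cuts}
Scale $P$ so that $\delta^*=3$. Our goal is a partition of width at least $1$.

Let $s$ be a chosen dangling stub that goes upward from $(a,b)$. Its \emph{box} is the open rectangle
\[
B(s)=(a-3,\,a+3)\times(b,\,b+3).
\]
For the other three directions, the box is obtained by rotation.

\begin{lemma}\label{lem:box}
The box $B(s)$ lies in $\inte(P)$. A wall parallel to $s$ can meet $B(s)$ only on the line through $s$.
\end{lemma}
\begin{proof}
Let $s$ go upward from $(a,b)$, and let $y\in(b,b+3)$ differ from the heights of all endpoints of walls. Walk left or right from $(a,y)$ to the first vertical wall off the line $x=a$. This wall faces $s$, so its distance from $s$ is at least $3$. As this holds for all but finitely many $y$, and $P$ is closed, both claims follow.
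\end{proof}

\myparagraph{The construction.}
We complete the selection in three steps.
\begin{enumerate}
\item Shorten each chosen dangling stub so that it ends at the first integer coordinate at distance at least $1$ from its base. Its length is now in $[1,2)$, and we call its free end its \emph{tip}. Chords and boxes stay as they are. From now on, \emph{wall} refers to the edges and the chosen stubs after this step.
\item For each shortened vertical stub with tip $(a,k)$, draw its \emph{cap}, the segment from $(\lfloor a-1\rfloor,k)$ to $(\lceil a+1\rceil,k)$. The cap lies in the box of the stub. A \emph{bar} is a maximal segment in the union of the caps and the horizontal walls.
\item Through each endpoint of a bar that lies in $\inte(P)$, draw a vertical segment, called a \emph{post}. Extend it upward and downward until it meets $\partial P$ or the relative interior of a bar.
\end{enumerate}

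Caps have integer $y$-coordinates. An endpoint of a bar in $\inte(P)$ is an end of a cap or the tip of a horizontal stub, so posts have integer $x$-coordinates.

Every reflex vertex has a chosen stub. A vertical stub ends on $\partial P$ or inside its cap, a bar ends on $\partial P$ or inside a post, and a post ends on $\partial P$ or inside a bar. By Lemma~\ref{lem:base}(a), we have a partition. The next two lemmas bound its width.

\begin{lemma}\label{lem:caps}
No horizontal wall faces a cap at distance less than $1$.
\end{lemma}
\begin{proof}
By symmetry, consider the cap at height $k$ of a stub $s$ that goes upward from $(a,b)$. Since $b+1\le k<b+2$, a wall $h$ that faces the cap at distance less than $1$ meets the set
\[
U=(\lfloor a-1\rfloor,\lceil a+1\rceil)\times(k-1,k+1)\subset B(s).
\]
By Lemma~\ref{lem:box}, $B(s)$ contains no point of $\partial P$, so $h$ is not an edge. It is not a chord either, because a chord has length at most $3$ and has both ends outside $B(s)$, which has width $6$.

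So $h$ is a shortened stub whose base is outside $B(s)$, say at $x\le a-3$. Then $h$ reaches no further right than $\lceil a-2\rceil\le\lfloor a-1\rfloor$, and it misses $U$. The case $x\ge a+3$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:posts}
No vertical wall faces a post at distance less than $1$.
\end{lemma}
\begin{proof}
For a point $p=(x,y)$, let $I(p)=(x-1,x+1)\times\{y\}$. Call $p$ \emph{clear} if no point of $I(p)\setminus\{p\}$ lies on a vertical wall. If $p\in\inte(P)$ is clear, then $I(p)\subset\inte(P)$, because the first boundary point on a horizontal ray from $p$ lies on a vertical edge. We show that all points of a post, except possibly its endpoints, are clear.

First consider the bar endpoint $e$ through which the post was drawn. If $e$ is an end of the cap of a stub $s$, then $I(e)$ lies in $B(s)$ and misses the line through $s$. So $e$ is clear by Lemma~\ref{lem:box}. Otherwise $e$ is the tip of a horizontal stub $s$, and $I(e)$ lies on the middle line of $B(s)$. A vertical stub that meets $I(e)$ has its base outside $B(s)$, hence at vertical distance at least $3$ from $I(e)$. A shortened stub is too short for this, and a chord would have to end in $B(s)$. No edge meets $B(s)$, so again $e$ is clear.

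Now go upward from $e$ along the post; the downward direction is symmetric. The points that are not clear form a closed subset of the post. Suppose that there is one, and let $p$ be the first. We claim that the post ends at $p$.

This is immediate if $p\in\partial P$, so let $p\in\inte(P)$. Let $w$ be a point of $I(p)\setminus\{p\}$ on a vertical wall, as close to $p$ as possible. The points of the post just below $p$ are clear. Hence the points just below $w$ are in $\inte(P)$ and on no vertical wall. In particular, $w$ is the lower endpoint of a vertical wall. There are two cases.
\begin{itemize}
\item If $w$ is a tip, then its cap extends at least $1$ to each side, and so contains $p$ in its relative interior.
\item Otherwise $w\in\partial P$. A wall leaves $w$ upward and the points just below $w$ are interior, so $w$ is a reflex vertex whose vertical edge goes upward. Its vertical stub was not chosen, so its horizontal stub was. Thus a horizontal wall $h$, either this stub or the horizontal edge at $w$, leaves $w$ in the direction of $p$. If $h$ is a shortened stub, its length is at least $1$ and it passes beyond $p$. If $h$ is an edge or a chord, it ends on a vertical edge. That endpoint is not $p$, and by the choice of $w$ it is not between $w$ and $p$. So $h$ passes beyond $p$ in this case too.
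\end{itemize}
In both cases $p$ is in the relative interior of a bar, and the post ends there.
\end{proof}

\begin{theorem}\label{thm:three}
Given a rectilinear polygon $P$ with $n$ vertices, with or without holes, we can compute in $O(n\log^2 n)$ time a partition of $P$ into $O(n)$ rectangles whose width is at least $\W(P)/3$.
\end{theorem}
\begin{proof}
After scaling, facing walls are at distance at least $3$. Facing caps and facing posts are at distance at least $1$, since they lie on integer lines. Lemmas~\ref{lem:caps} and~\ref{lem:posts} cover the remaining pairs. By Lemma~\ref{lem:base}(b), the width before scaling is at least $\delta^*/3\ge\W(P)/3$.

We draw $O(n)$ segments. A vertical stub cannot cross a horizontal one, because it would conflict with the vertical edge at the base of the latter. A cap meets vertical walls in a single point by Lemma~\ref{lem:box}, and no post crosses a bar. So the subdivision has $O(n)$ vertices and faces. The posts are found by plane sweep in $O(n\log n)$ time, and Lemma~\ref{lem:compute} gives the total time.
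\end{proof}

\subsection{Anchored cuts}
Caps need not touch the boundary. To obtain anchored cuts, we stop the stubs on lines that stay away from all vertices.

\begin{theorem}\label{thm:anchalg}
Given a rectilinear polygon $P$ with $n$ vertices, we can compute in polynomial time a partition with anchored cuts whose width is at least $\W(P)/(n+1)\ge\Wa(P)/(n+1)$.
\end{theorem}
\begin{proof}
Let $t=\delta^*/(n+1)$. Call a vertical line \emph{safe} if its $x$-coordinate is a multiple of $t$ and differs by at least $t$ from the $x$-coordinate of every vertex. Define safe horizontal lines in the same way. The vertices have at most $n/2$ distinct $x$-coordinates, and each rules out at most two multiples of $t$. So among any $n+1$ consecutive multiples, one gives a safe line. Every dangling $\delta^*$-stub therefore meets a safe line perpendicular to it.

Shorten each chosen dangling stub to the first such line. Through its new end, draw the segment of that line that runs to $\partial P$ in both directions. By Lemma~\ref{lem:base}(a), these segments and the chosen stubs give a partition, and all its cuts are anchored. Facing walls are at distance at least $\delta^*$. Every wall lies on a line through a vertex, so every other facing pair is at distance at least $t$. Lemma~\ref{lem:base}(b) gives the bound.
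\end{proof}

\section{Hardness}\label{sec:hard}
We reduce from planar 3-SAT, that is, satisfiability of CNF formulas with at most three literals per clause and a planar variable--clause incidence graph. This problem is NP-complete~\cite{lichtenstein}. After the usual simplifications, each clause of the formula $F$ has two or three distinct variables.

\subsection{A square with square holes}\label{sec:construct}

\myparagraph{Constraints.}
Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the three constraints
\[
\ell_1\vee(u\ne v),\qquad \ell_2\vee\neg u,\qquad \ell_3\vee\neg v,
\]
where $u$ and $v$ are new variables. If all three literals are false, these constraints are contradictory. If $\ell_1$, $\ell_2$, or $\ell_3$ is true, they are satisfied by $(u,v)=(0,0)$, $(1,0)$, or $(0,1)$, respectively. The replacement only subdivides edges of the incidence graph, which stays planar. Every constraint now has the form $\ell\vee\ell'$ (\emph{type I}) or $\ell\vee(u\ne v)$ (\emph{type II}), where $\ell$ and $\ell'$ are literals.

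Replace each variable vertex by a path, so that the graph is planar with maximum degree three. Such a graph has a crossing-free orthogonal drawing on a grid of polynomial size, computable in polynomial time~\cite{valiant}. Each variable now appears as a tree, each constraint is a grid point, and different trees meet only at constraints.

Refine the grid by a constant factor and reroute the edges near each constraint to obtain the following arrangement. The tree of $\ell$ arrives from the west. In type~I, the tree of $\ell'$ arrives from the south. In type~II, the trees of $u$ and $v$ arrive from the north and the south, in either order. This is possible because both cyclic orders of three edges are allowed.

\myparagraph{Pins, rooms, and junctions.}
Divide the lattice $\{1,\dots,M-1\}^2$ into blocks of $5\times5$ points, and color the blocks like a chessboard. Lay the drawing over the blocks, so that its grid points are black blocks, consecutive grid points are ten blocks apart, and the drawing is at least ten blocks from the border. We can take $M$ polynomial in the size of $F$. The following lattice points are \emph{pins}:
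\begin{itemize}
\item all points of the white blocks;
\item all points of the black blocks on the border, and of the black blocks on the drawing other than constraints;
\item in the block of a constraint, the points of the middle row and the middle column, except the center.
\end{itemize}
The center of a constraint block is a \emph{junction}, and its four neighbors are pins. The remaining lattice points form \emph{rooms}: squares of $5\times5$ or $2\times2$ points with pins along all four sides. See Figure~\ref{fig:gadgets}(c).

Two pins are \emph{adjacent} if they are at distance $1$. Consider the connected components of pins under adjacency. The pins on the tree of one variable lie in one component. Different variables have different components, because non-constraint black blocks of different trees are at least four block steps apart and so share no white neighbor.

The east pin of a junction lies in a \emph{private} component, which consists of two pins of the constraint block and one white block. In type~I, the north pin lies in a private component too.

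\myparagraph{Holes.}
Let $\eps\le1/20$ be the reciprocal of a positive integer. The polygon $P$ is the square $[0,M]^2$ with a hole
\[
(x+\alpha,\ x+\alpha+\eps)\times(y+\beta,\ y+\beta+\eps)
\]
at each pin $(x,y)$. We set $\alpha=\beta=0$, with two exceptions. The maximal horizontal run of seven pins east of a junction has a common value $\beta\in\{-\eps,\eps\}$. In type~I, the maximal vertical run of seven pins north of the junction has a common value $\alpha\in\{-\eps,\eps\}$. The signs are chosen below.

Thus horizontally adjacent pins have the same $\beta$, and vertically adjacent pins have the same $\alpha$. Every vertex coordinate lies in $\mathbb{Z}+[-\eps,2\eps]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\begin{scope}
\filldraw[fill=gray!40] (2,2) rectangle (3,3);
\draw[thick] (2,3)--(2,5) (3,3)--(5,3) (3,2)--(3,0) (2,2)--(0,2);
\node at (2.5,-1.5) {(a)};
\end{scope}
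\begin{scope}[xshift=7cm]
\filldraw[fill=gray!40] (2,2) rectangle (3,3);
\draw[thick] (3,3)--(3,5) (3,2)--(5,2) (2,2)--(2,0) (2,3)--(0,3);
\node at (2.5,-1.5) {(b)};
\end{scope}
\begin{scope}[xshift=17.5cm,yshift=2.5cm]
\draw[dashed] (-2.5,-2.5) rectangle (2.5,2.5);
\foreach \i in {-2,...,2}{
  \fill (\i,3) circle (.16); \fill (\i,-3) circle (.16);
  \fill (3,\i) circle (.16); \fill (-3,\i) circle (.16);}
\foreach \i in {-2,-1,1,2}{
  \fill (\i,0) circle (.16); \fill (0,\i) circle (.16);
  \foreach \j in {-2,-1,1,2}{\draw (\i,\j) circle (.12);}}
\node at (0,0) {$\times$};
\node at (0,-4) {(c)};
\end{scope}
\begin{scope}[xshift=23.5cm]
\begin{scope}[scale=1.66]
\draw[very thick] (1.1,0)--(1.1,2.1) (0,2.1)--(1.9,2.1)
  (1.9,3)--(1.9,.9) (3,.9)--(1.1,.9);
\draw (0,1.1)--(1.1,1.1) (.9,3)--(.9,2.1)
  (3,1.9)--(1.9,1.9) (2.1,0)--(2.1,.9);
\end{scope}
\node at (2.5,-1.5) {(d)};
\end{scope}
\end{tikzpicture}
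\caption{(a) State $0$. (b) State $1$. (c) A constraint block, with its pins (solid), its junction ($\times$), and four rooms. (d) The arms that enter a $2\times2$ room.}
\label{fig:gadgets}
\end{figure}

\myparagraph{States.}
A pin with hole $(a,b)\times(c,d)$ has two \emph{states}. A state specifies four \emph{arms}, which are extensions of edges of the hole, one from each corner. The arms lie on the following lines; see Figure~\ref{fig:gadgets}(a,b).
\begin{center}
\begin{tabular}{c|cccc}
state & north & east & south & west\\
\hline
$0$ & $x=a$ & $y=d$ & $x=b$ & $y=c$\\
$1$ & $x=b$ & $y=c$ & $x=a$ & $y=d$
\end{tabular}
\end{center}
An assignment of states to all pins is \emph{consistent} if it has two properties.
\begin{enumerate}
\item[(C1)] For any two adjacent pins, the arms that point toward each other are collinear.
\item[(C2)] At every junction, the two horizontal arms that point toward it are collinear, or the two vertical ones are.
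\end{enumerate}

The \emph{value} of the pin $(x,y)$ in state $\sigma$ is $(\sigma+x+y)\bmod2$. By the table, (C1) says that adjacent pins have opposite states. Equivalently, the value is constant on each component. We read this value as the truth value of the corresponding variable.

Place a junction at the origin, and let $\sigma_W,\sigma_E,\sigma_S,\sigma_N$ be the states of its four neighbors. Let $\beta$ be the shift of the east pin and $\alpha$ that of the north pin. The arms that point toward the junction lie at
\begin{equation}\label{eq:arms}
y_W=\eps(1-\sigma_W),\quad y_E=\beta+\eps\sigma_E,\qquad
x_S=\eps\sigma_S,\quad x_N=\alpha+\eps(1-\sigma_N).
\end{equation}
We choose $\beta=\eps$ if $\sigma_W=0$ is the state that makes $\ell$ true, and $\beta=-\eps$ otherwise. In type~I, we choose $\alpha=\eps$ if $\sigma_S=1$ is the state that makes $\ell'$ true, and $\alpha=-\eps$ otherwise.

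\begin{lemma}\label{lem:logic}
There is a consistent assignment of states if and only if $F$ is satisfiable.
\end{lemma}
\begin{proof}
We use~\eqref{eq:arms}. For $\beta=\eps$, we have $y_W=y_E$ exactly when $\sigma_W=\sigma_E=0$. For $\beta=-\eps$, we have $y_W=y_E$ exactly when $\sigma_W=\sigma_E=1$. So the horizontal arms can be made collinear, by a choice of value for the private component, exactly when $\ell$ is true.

In type~I, $x_S=x_N$ means $\sigma_S=\sigma_N=1$ for $\alpha=\eps$, and $\sigma_S=\sigma_N=0$ for $\alpha=-\eps$. So the vertical arms can be made collinear exactly when $\ell'$ is true. In type~II we have $\alpha=0$, and $x_S=x_N$ means $\sigma_S\ne\sigma_N$. The two pins have the same parity, so this means $u\ne v$.

Each private component touches only one junction. Hence values for the variables extend to a consistent assignment exactly when they satisfy all constraints.
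\end{proof}

\subsection{Unrestricted cuts and vertex cuts}

\begin{lemma}\label{lem:complete}
If there is a consistent assignment, then $P$ has a partition of width at least $1-3\eps$, formed by disjoint open segments that each have an endpoint at a reflex vertex.
\end{lemma}
\begin{proof}
We draw all arms and say where they end. By (C1), the arms between adjacent pins form one segment. An arm that points to the outer boundary from a pin next to it ends there. At a junction, we join a collinear pair given by (C2) into one segment, and let the other two arms end on it.

Consider a room with rows and columns numbered $1,\dots,k$ from the lower left, where $k\in\{2,5\}$. We draw four long arms, as in Figure~\ref{fig:gadgets}(d):
\begin{itemize}
\item the arm that enters column $1$ from below runs up to row $k$;
\item the arm that enters row $k$ from the left runs to column $k$;
\item the arm that enters column $k$ from above runs down to row $1$;
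\item the arm that enters row $1$ from the right runs to column $1$.
\end{itemize}
Each of these ends in the relative interior of the next, in cyclic order. Every other arm that enters the room meets a long arm after one lattice step and ends there. This works for all states.

By Lemma~\ref{lem:base}(a), we have a partition. Every segment and edge is displaced from a lattice line by an amount in $[-\eps,2\eps]$. Among those along one lattice line, the only pairs with overlapping projections are opposite edges of a hole, and these do not face each other in $P$. So facing segments belong to different lattice lines, and their distance is at least $1-3\eps$.
\end{proof}

For the converse, take any partition of width larger than $4\eps$, and consider a hole. At each of its four corners, a cut extends at least one of the two edges. For each of its four sides, at most one of the two perpendicular extensions is present, since these would face each other at distance $\eps$. The eight possible extensions thus form a cycle in which present and absent ones alternate. So \emph{the partition gives every pin a state}.

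Between each two consecutive arms of a pin, some rectangle has a corner at the intersection of the lines of those arms. For example, if the north arm is on $x=x_0$ and the east arm is on $y=y_0$, then $(x_0,y_0)$ is the lower-left corner of a rectangle. We call it the north-east rectangle of the pin, and name the other three in the same way.

A \emph{cell} is a unit lattice square contained in $[1,M-1]^2$. The partition is \emph{rigid} if, whenever a pin is a corner of a cell, the rectangle of the pin in the direction of that cell contains the center of the cell in its interior.

\begin{lemma}\label{lem:sound}
A rigid partition of width larger than $4\eps$ gives a consistent assignment.
\end{lemma}
\begin{proof}
If two pins are corners of the same cell, their rectangles in the direction of the cell share an interior point, so they are the same rectangle. Two adjacent pins are corners of a common cell. One side of the common rectangle then lies on the lines of both arms between the pins. This proves (C1).

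Consider a junction, and let $y_W,y_E,x_S,x_N$ be the positions of the arms that point toward it. The north-east rectangle of the west pin is the south-west rectangle of the north pin. So this rectangle has its lower-right corner at $(x_N,y_W)$. Applying the same argument to all four cells, we find four distinct rectangles that agree, near the junction, with the quadrants
\[
\{x\le x_N,\,y\ge y_W\},\quad \{x\ge x_N,\,y\ge y_E\},\quad
\{x\ge x_S,\,y\le y_E\},\quad \{x\le x_S,\,y\le y_W\}.
\]
Suppose that (C2) fails. After a reflection, we may assume $y_W<y_E$. If $x_S<x_N$, then the first and third rectangles overlap in $(x_S,x_N)\times(y_W,y_E)$, which is impossible. If $x_N<x_S$, then the four rectangles enclose the uncovered box $(x_N,x_S)\times(y_W,y_E)$. This box lies in $P$ and has sides at most $3\eps$, so it contains a rectangle that is too narrow.
\end{proof}

\begin{lemma}\label{lem:gap}
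If $F$ is satisfiable, then $\Wv(P)\ge1-3\eps$. Otherwise $\W(P)\le\frac12+2\eps$ and $\Wv(P)\le4\eps$.
\end{lemma}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:logic} and~\ref{lem:complete}. Each rectangle of a pin has a corner within $2\eps$ of the pin in both coordinates. So a partition of width larger than $\frac12+2\eps$ is rigid, and $F$ is satisfiable by Lemmas~\ref{lem:sound} and~\ref{lem:logic}.

With vertex cuts, all coordinates of rectangles lie in $\mathbb{Z}+[-\eps,2\eps]$. A width larger than $4\eps$ is therefore at least $1-3\eps>\frac12+2\eps$, and the previous case applies.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\gamma>0$ and $c\ge1$ be constants. The following tasks are NP-hard, even for a square with congruent square holes.
\begin{enumerate}
\item[(a)] Approximating any of $\W(P)$, $\Wa(P)$, and $\Wv(P)$ within a factor of $2-\gamma$. This holds even for polynomially bounded integer coordinates.
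\item[(b)] Approximating $\Wv(P)$ within a factor of $2^{n^c}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Scale $P$ by $1/\eps$, so that its coordinates are integers. For (a), take a constant $\eps$ with $(1-3\eps)/(\frac12+2\eps)>2-\gamma$ and apply Lemma~\ref{lem:gap}. For (b), note that $n$ does not depend on $\eps$. Take $1/\eps=2^{\lceil n^c\rceil+5}$. The coordinates have polynomially many bits, and $(1-3\eps)/(4\eps)>2^{n^c}$.
\end{proof}

With $\eps=1/20$, we obtain the conjecture of~\cite{orourke} and the answer to problem~B of~\cite{kim}.

\begin{corollary}
In each of the three models, it is strongly NP-hard to decide whether a square with unit square holes has a partition of width at least $17$. For vertex cuts, deciding whether a rectilinear polygon has a partition of width at least a given $\delta$ is NP-complete.
\end{corollary}

Membership in NP holds because there are $O(n)$ vertex cuts, and each coordinate of their endpoints is a coordinate of a vertex.

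\subsection{Anchored cuts}
In $P$, a cut anchored on the outer square can run midway between two lattice lines. We prevent this by changing the outer boundary. Let $K=(M-1)/\eps$, and attach to the top side of the square the \emph{horn}
\[
\bigcup_{k=0}^{K}\ [k\eps,\,M]\times[M+k,\,M+k+1].
\]
We call its rectangles \emph{floors}. Attach copies of the horn to the other three sides, rotated about the center of the square. The resulting polygon $P^+$ has $O(M^2+M/\eps)$ vertices.

\begin{lemma}\label{lem:horn}
If $F$ is satisfiable, then $\Wa(P^+)\ge1-3\eps$. Otherwise $\Wa(P^+)\le4\eps$.
\end{lemma}
\begin{proof}
Let $F$ be satisfiable. Draw the four sides of the square, which join reflex vertices of $P^+$. Separate consecutive floors by segments, each of which starts at a reflex vertex. Every floor has sides of length at least $1$. Inside the square, use Lemma~\ref{lem:complete}.

Conversely, take a partition of $P^+$ with anchored cuts and width larger than $4\eps$. The assignment of states and the proof of Lemma~\ref{lem:sound} concern only the surroundings of the pins, so they apply to $P^+$. It suffices to show that the partition is rigid.

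Suppose that the rectangle $R$ of a pin in the direction of a cell does not contain the center of the cell in its interior. By symmetry, assume that its vertical side away from the pin, on the line $x=\xi$, does not pass beyond the center. Then $\xi$ differs from the $x$-coordinate of the pin by more than $2\eps$ and by at most $\frac12$. So $1<\xi<M-1$, and the line $x=\xi$ misses the closures of all holes.

Inside the square, this side of $R$ lies on a cut. The cut is anchored, so it reaches the boundary of the top or the bottom horn, say the top one. Choose $k<K$ with $k\eps<\xi\le(k+1)\eps$. The line first meets the boundary of that horn at height $M+k+1$, so the cut crosses all of floor $k$. There it faces the left edge of the floor at distance at most $\eps$. This contradicts Lemma~\ref{lem:base}(b).
\end{proof}

\begin{theorem}\label{thm:anchhard}
For every constant $\gamma>0$, it is NP-hard to approximate $\Wa(P)$ within a factor of $n^{1-\gamma}$ for rectilinear polygons with $n$ vertices and holes. This holds even for polynomially bounded integer coordinates.
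\end{theorem}
\begin{proof}
Choose a positive integer $r$ with $r/(r+1)>1-\gamma$, let $\eps=M^{-r}$, and scale $P^+$ by $1/\eps$. Then $n=O(M^{r+1})$. The gap in Lemma~\ref{lem:horn} is at least $M^r/5$, which exceeds $n^{1-\gamma}$ for large $M$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}
The thick partition problem is NP-hard for polygons with holes in each of the three models. Unrestricted cuts allow a constant-factor approximation in near-linear time. For anchored cuts the best possible ratio is essentially linear, and for vertex cuts even exponential ratios are NP-hard. We leave two questions open.
\begin{enumerate}
\item[A.] Is there a polynomial-time $2$-approximation algorithm for unrestricted cuts?
\item[B.] For polygons without holes, can an optimal partition with unrestricted cuts be found in near-linear time?
\end{enumerate}
We expect the answer to A to be yes, but we have no proof. The factor $3$ in Section~\ref{sec:alg} leaves room for an integer line between any two nearby vertices. To reach $2$, caps and posts would have to be placed according to the surrounding vertices rather than on a fixed grid.

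\end{document}
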